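# The Moser–Tardos theorem without witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Moser–Tardos theorem at full strength: the general Local Lemma condition with no slack, arbitrary distributions, an arbitrary selection rule, and the bound $x_A/(1-x_A)$ for each event. The proof uses no witness trees, witness DAGs, traces, branching processes or encodings. It records only how many times each event has been resampled, and bounds the expected number of reachable count vectors by a two-term recurrence. The same argument gives a geometric tail bound and the lopsided, cluster-expansion and Shearer versions of the theorem.

## 1. Introduction

Let $\mathcal P$ be a finite set of mutually independent random variables. Let $\mathcal A$ be a finite set of events, where $A\in\mathcal A$ is determined by the variables $\mathrm{vbl}(A)\subseteq\mathcal P$ and has probability $p_A$. An assignment of values to the variables *violates* $A$ if it makes $A$ happen. Let $\Gamma(A)$ be the set of events $B\in\mathcal A\setminus\{A\}$ that share a variable with $A$.

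The *resampling algorithm* first samples all the variables. While some event is violated, it selects a violated event $A$ and *resamples* it, that is, draws new values for the variables in $\mathrm{vbl}(A)$. The selection rule is arbitrary: it may be randomized and may depend on the history. Let $N_A\in\{0,1,\dots,\infty\}$ be the number of times $A$ is resampled.

**Theorem 1** (Moser and Tardos [1, Theorem 1.2]). *Suppose that numbers $x_A\in(0,1)$ satisfy*

$$p_A\le x_A\prod_{B\in\Gamma(A)}(1-x_B)\qquad\text{for all }A\in\mathcal A. \tag{1}$$

*Then $\mathbb E N_A\le x_A/(1-x_A)$ for every $A$. Hence an assignment violating no event exists, and the algorithm finds one after at most $\sum_A x_A/(1-x_A)$ resamplings in expectation.*

### Previous proofs

The proofs of the full theorem that I know have three stages.

1. Define a class of *witnesses*, and extract a different witness from the execution log for each resampling.
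2. Prove a *witness lemma*: a given witness appears with probability at most the product of the probabilities of its labels.
3. Bound the sum of these products over all witnesses.

Moser and Tardos use labelled trees, and carry out stage 3 with a Galton–Watson process. Alon and Spencer [2] replace that process by an induction on depth. Kolipaka and Szegedy [3] use sequences of independent sets, and extend the theorem to Shearer's condition [4]. Knuth [5] uses traces, and Haeupler and Harris [6] use witness DAGs. Harris, Iliopoulos and Kolmogorov [7] prove the witness lemma with commuting matrices.

The simplest complete route I know uses trees or DAGs for stages 1 and 2, and induction on depth for stage 3. The 2026 treatments [8, 9] also use witness trees.

Other analyses include Moser's original argument [10], its entropy-compression form, the recurrence of Giotis, Kirousis, Psaromiligkos and Thilikos [11], and the analysis of Harvey and Vondrák [12]. These prescribe the order in which violated events are resampled, so they do not give Theorem 1 as stated.

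### What is new

The contribution is the proof in Section 2, which dispenses with witnesses altogether. Its only object is the random set of count vectors that the algorithm could reach. Nothing is built from the log, no history is assigned a probability, and no family of combinatorial structures is enumerated. Three short observations replace this machinery: one use of independence, one exchange of two steps, and one choice of a minimal element. The first two give a recurrence, and condition (1) bounds its solution in one line. No outside result is used.

Several ingredients are borrowed.

- Drawing all samples in advance is from [1].
- Exchanging adjacent independent resamplings appears in [1, §6] and underlies the commutativity approach of [7].
- Jerrum [13] treats all executions on a fixed table of samples as a rewriting system, and uses the fact that past resamplings do not involve the current samples. He considers instances in which dependent events are disjoint, and obtains the running time by counting traces.
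- Recurrence (2) below is an inequality version of the deletion identity for Shearer's polynomial [4, 12]. The set $L(n)$ plays the role of the maximal pieces of a heap [14], or the sinks of a witness DAG.

To my knowledge, the new point is that this recurrence holds directly for reachable count vectors, and that it alone proves the theorem.

Section 3 gives extensions and is not needed for Theorem 1. The parallel and deterministic algorithms of [1] are not treated here.

## 2. Proof of Theorem 1

### Reachable points

For each variable $P$, draw samples $P^{(0)},P^{(1)},\dots$ in advance, all independently, and let the algorithm use them in order. Let $\mathbb N=\{0,1,2,\dots\}$. For $n\in\mathbb N^{\mathcal A}$, put

$$c_P(n)=\sum_{A:\,P\in\mathrm{vbl}(A)}n_A,\qquad X(n)=\bigl(P^{(c_P(n))}\bigr)_{P\in\mathcal P}.$$

Thus $X(n)$ is the assignment obtained by resampling each event $A$ exactly $n_A$ times, in any order. Write $|n|=\sum_A n_A$, and let $e_A$ be the unit vector for $A$.

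Draw an arrow $n\xrightarrow{A}n+e_A$ whenever $X(n)$ violates $A$. By a *path* we mean a path of arrows starting at $0$. Whatever the selection rule, the execution of the algorithm follows a path.

Call $n$ *reachable* if some path ends at $n$, and let $L(n)$ be the set of labels of the last arrows of all such paths. The only reachable point with $L(n)=\emptyset$ is $0$. For $S\subseteq\mathcal A$ and $t\in\mathbb N\cup\{\infty\}$, let

$$R_t(S)=\{\,n\text{ reachable}:\ |n|<t,\ L(n)\subseteq S\,\},\qquad Z_t(S)=\mathbb E\,|R_t(S)|.$$

### Three observations

**(a)** *For fixed $m$, the event $\{m\in R_t(S)\}$ is independent of $X(m)$.*

This event depends only on which arrows $n\xrightarrow{B}n+e_B$ with $n+e_B\le m$ (coordinatewise) are present. Each such arrow is determined by the samples $P^{(c_P(n))}$ with $P\in\mathrm{vbl}(B)$. For these $P$ we have $c_P(n)<c_P(m)$, so none of these samples is used in $X(m)$.

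**(b)** *If $A\in L(n)$, then $L(n-e_A)\subseteq L(n)\cup\Gamma(A)$.*

Let $B\in L(n-e_A)$ with $B\ne A$ and $B\notin\Gamma(A)$. Some path ends with $\ell\xrightarrow{B}\ell+e_B\xrightarrow{A}n$. Since $A$ and $B$ share no variable, resampling one does not change whether the other is violated. So the path can end with $\ell\xrightarrow{A}\ell+e_A\xrightarrow{B}n$ instead, and $B\in L(n)$.

**(c)** $1+N_A\le|R_\infty(\{A\})|$.

For each integer $k$ with $0\le k\le N_A$, the execution visits a point with $n_A=k$. Among all reachable points with $n_A=k$, choose one with $|n|$ least. Then $L(n)\subseteq\{A\}$, since any other $B\in L(n)$ would give a smaller such point $n-e_B$. Different values of $k$ give different points.

### The recurrence

Let $1\le t<\infty$ and $A\in S$, and take $n\in R_t(S)$. If $A\notin L(n)$, then $n\in R_t(S\setminus\{A\})$. If $A\in L(n)$, then $n=m+e_A$, where $X(m)$ violates $A$ and, by (b), $m\in R_{t-1}(S\cup\Gamma(A))$.

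By (a), a fixed $m$ has these last two properties with probability $p_A\Pr[m\in R_{t-1}(S\cup\Gamma(A))]$. Summing over $m$ gives

$$Z_t(S)\le Z_t(S\setminus\{A\})+p_A\,Z_{t-1}(S\cup\Gamma(A)). \tag{2}$$

Now let $w(S)=\prod_{B\in S}(1-x_B)^{-1}$. Condition (1) says that $p_A\,w(\Gamma(A))\le x_A$. Also $w(S\cup\Gamma(A))\le w(S)\,w(\Gamma(A))$. So for $A\in S$,

$$w(S\setminus\{A\})+p_A\,w(S\cup\Gamma(A))\le(1-x_A)\,w(S)+x_A\,w(S)=w(S). \tag{3}$$

It follows that $Z_t(S)\le w(S)$ for all finite $t$ and all $S$, by induction on $t$ and, for fixed $t$, on $|S|$. Indeed, if $t=0$ or $S=\emptyset$, then $R_t(S)\subseteq\{0\}$ and $w(S)\ge1$. Otherwise, pick any $A\in S$ and apply (2), the induction hypothesis, and (3).

By (c) and monotone convergence,

$$1+\mathbb E N_A\le\lim_{t\to\infty}Z_t(\{A\})\le w(\{A\})=\frac1{1-x_A}.$$

Thus $\mathbb E N_A\le x_A/(1-x_A)$. In particular the algorithm stops almost surely, and when it stops no event is violated. ∎

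## 3. Extensions

Write $\Gamma^+(A)=\Gamma(A)\cup\{A\}$.

### 3.1 A geometric tail

Keeping track of $n_A$ in the induction strengthens the conclusion.

**Theorem 2.** *Under condition (1), $\Pr[N_A\ge k]\le x_A^k$ for every $A\in\mathcal A$ and $k\in\mathbb N$.*

Summing over $k\ge1$ recovers Theorem 1. Equality holds when $\Gamma(A)=\emptyset$ and $x_A=p_A$. I have not seen this bound stated, but make no claim of priority for it.

*Proof.* Fix $A$, keep $w$ as above, and let $Z_{t,k}(S)$ be the expected number of $n\in R_t(S)$ with $n_A=k$. We show that

$$Z_{t,k}(S)\le x_A^k\,w(S\setminus\{A\})\qquad\text{for all }k\in\mathbb N,$$

by induction on $t$ and then on $|S|$. The case $t=0$ is trivial, so let $t\ge1$.

Suppose that $S$ contains some $B\ne A$, and put $T=S\setminus\{A\}$. Subtracting $e_B$ does not change $n_A$. So the argument for (2), the induction hypothesis, the monotonicity of $w$, and (3) give

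$$\begin{aligned}
Z_{t,k}(S)&\le Z_{t,k}(S\setminus\{B\})+p_B\,Z_{t-1,k}(S\cup\Gamma(B))\\
&\le x_A^k\,\bigl[w(T\setminus\{B\})+p_B\,w(T\cup\Gamma(B))\bigr]\le x_A^k\,w(T).
\end{aligned}$$

Otherwise $S\subseteq\{A\}$. Then every nonzero $n\in R_t(S)$ has $L(n)=\{A\}$, and so $n_A\ge1$. Hence $Z_{t,0}(S)\le1$. For $k\ge1$, the argument for (2) gives

$$Z_{t,k}(S)\le p_A\,Z_{t-1,k-1}(\Gamma^+(A))\le p_A\,x_A^{k-1}\,w(\Gamma(A))\le x_A^k.$$

This completes the induction. If $N_A\ge k$, then the proof of (c) gives a point of $R_\infty(\{A\})$ with $n_A=k$. Therefore $\Pr[N_A\ge k]\le\lim_{t}Z_{t,k}(\{A\})\le x_A^k$. ∎

### 3.2 The lopsided version

Following [1, §6], call distinct events $A$ and $B$ *lopsidependent* unless the following holds:

> Whenever two assignments $f,g$ differ only on $\mathrm{vbl}(A)\cap\mathrm{vbl}(B)$, $f$ violates $A$, and $g$ violates $B$, then also $f$ violates $B$ and $g$ violates $A$.

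**Theorem 3.** *Theorems 1 and 2 remain true when $\Gamma(A)$ is the set of events lopsidependent with $A$.*

For the expectation, this is [1, Theorem 6.1].

*Proof.* The meaning of $\Gamma$ was used only for the exchange in (b). So suppose that $\ell\xrightarrow{B}\ell+e_B\xrightarrow{A}n$, where $A$ and $B$ are distinct and not lopsidependent.

Let $g=X(\ell)$, and obtain $f$ from $g$ by advancing each variable in $\mathrm{vbl}(A)\cap\mathrm{vbl}(B)$ to its next sample. Then $f$ agrees with $X(\ell+e_B)$ on $\mathrm{vbl}(A)$, and with $X(\ell+e_A)$ on $\mathrm{vbl}(B)$. The two given arrows say that $g$ violates $B$ and $f$ violates $A$. Hence $g$ violates $A$ and $f$ violates $B$, which says that $\ell\xrightarrow{A}\ell+e_A\xrightarrow{B}n$. ∎

### 3.3 Weaker conditions on the probabilities

Condition (1) was used only to obtain (3). The induction in Section 2 therefore proves the following, for either meaning of $\Gamma$.

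**Proposition 4.** *Let $w:2^{\mathcal A}\to[1,\infty)$ satisfy*

$$w(S\setminus\{A\})+p_A\,w(S\cup\Gamma(A))\le w(S)\qquad\text{whenever }A\in S. \tag{4}$$

*Then $\mathbb E N_A\le w(\{A\})-1$ for every $A$.*

Two known improvements of Theorem 1 are now choices of $w$. The computations are standard (compare [12]). Call $I\subseteq\mathcal A$ *independent* if $I\cap\Gamma(A)=\emptyset$ for all $A\in I$.

**Pegden's theorem [15].** Given numbers $\mu_B\ge0$, let

$$w(S)=\sum_{I\subseteq S\text{ independent}}\ \prod_{B\in I}\mu_B,$$

and assume that $p_A\,w(\Gamma^+(A))\le\mu_A$ for all $A$. For $A\in S$, split each independent subset of $S\cup\Gamma(A)$ into its parts inside and outside $\Gamma^+(A)$. This gives

$$\begin{aligned}
p_A\,w(S\cup\Gamma(A))&\le p_A\,w(\Gamma^+(A))\,w(S\setminus\Gamma^+(A))\\
&\le\mu_A\,w(S\setminus\Gamma^+(A))=w(S)-w(S\setminus\{A\}).
\end{aligned}$$

So (4) holds, and $\mathbb E N_A\le\mu_A$.

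**The Kolipaka–Szegedy theorem [3].** Let

$$q(U)=\sum_{I\subseteq U\text{ independent}}\ \prod_{B\in I}(-p_B),$$

and assume Shearer's condition that $q(U)>0$ for all $U\subseteq\mathcal A$. For $A\notin U$, splitting the sum according to whether $A\in I$ gives

$$q(U\cup\{A\})=q(U)-p_A\,q(U\setminus\Gamma(A)).$$

Hence $w(S)=q(\mathcal A\setminus S)/q(\mathcal A)$ satisfies (4) with equality. Since $w$ is positive, (4) also shows that $w(S)\ge w(\emptyset)=1$. Therefore

$$\mathbb E N_A\le w(\{A\})-1=\frac{p_A\,q(\mathcal A\setminus\Gamma^+(A))}{q(\mathcal A)}.$$
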